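\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cover}{\textsc{Cover}}
\newcommand{\Halve}{\textsc{Halve}}
\newenvironment{wrapper}
  {\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]}
  {\end{mdframed}}

\title{Incremental $(1-\eps)$-approximate matching\\ by raising and lowering labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In incremental bipartite matching, $m$ edges are inserted one by one into a graph $G$ on $n$ vertices, and after each insertion we must hold a matching of size at least $(1-\eps)\mu(G)$, where $\mu(G)$ is the maximum matching size. Blikstad and Kiss [ESA'23] solved this problem deterministically in total time $O(n/\eps^6+m/\eps^5)$ by maintaining a weighted edge-degree-constrained subgraph (EDCS).

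We give a simpler proof of their theorem, which also lowers the total time to $O(n+m\eps^{-3}\log(2/\eps))$. The algorithm keeps one integer label per vertex. It raises both labels of an edge while their sum is too small, and lowers all positive labels when their total is too large. The analysis consists of one counting argument, one induction, and the classical way of halving a bipartite multigraph. It needs no matching sparsifier, no static matching algorithm and no other outside result. The theorem of Blikstad and Kiss on vertex deletions follows by restarting the algorithm.
\end{abstract}

\section{Introduction.}

A $(1-\eps)$-approximate maximum matching of a fixed bipartite graph with $m$ edges can be found in $O(m/\eps)$ time \cite{HK73}. It is natural to ask for a comparable total running time when the graph is revealed gradually and a good matching is required at every moment.

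\subparagraph{Dynamic Model.}
A dynamic algorithm receives a sequence of updates to a graph $G$ and stores an explicit matching $M$. It is \emph{$\alpha$-approximate} if $|M|\ge\alpha\mu(G)$ after each update, and \emph{$(\alpha,\beta)$-approximate} if $|M|\ge\alpha\mu(G)-\beta$. We measure the total time over the whole sequence. Under standard conjectures, exact matching needs polynomial time per update even if edges are only inserted \cite{Dah16}, so we aim for $\alpha=1-\eps$. When edges are both inserted and deleted, no algorithm with this ratio and polylogarithmic update time is known.

\subparagraph{Partially Dynamic Matching Algorithms.}
Much more is possible in the \emph{incremental} setting, where edges are only inserted. Gupta \cite{Gup14} obtained amortized update time $O(\log^2 n/\eps^4)$ in bipartite graphs using multiplicative weights, and Bhattacharya, Kiss and Saranurak \cite{BKS23} treated general packing and covering programs. Grandoni et al.\ \cite{GLSSS19} removed the dependence on $n$, at the price of an update time exponential in $1/\eps$. Blikstad and Kiss \cite{BK23} were the first to achieve $\poly(1/\eps)$, with total time $O(n/\eps^6+m/\eps^5)$.

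Later work has widened the setting. The reductions of \cite{BCDLST25,Che26a} carry the result of \cite{BK23} over to weighted bipartite graphs, using it as a black box. Chen \cite{Che26b} handles weighted general graphs by entropy regularization, in total time $O((m\eps^{-3}+n\eps^{-6})\log^3n)$. For polynomial dependence on $1/\eps$ without logarithmic factors in $n$, the simplest proof we know of is still that of \cite{BK23}. It has four parts: a theorem that the weighted EDCS of Bernstein and Stein \cite{BS15} contains an almost maximum matching, a bound on the number of local changes to the EDCS, a recursive repair procedure that gives up on frequently visited vertices, and lazy rounding with the Hopcroft--Karp algorithm.

\begin{wrapper}
\textbf{Question:} Is there a direct argument for $\poly(1/\eps)$ amortized update time, which does not go through a matching sparsifier?
\end{wrapper}

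\subsection{Our Contribution}

We give such an argument. It proves the main theorem of \cite{BK23} with a smaller running time.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, a $(1-\eps)$-approximate maximum matching of an $n$-vertex bipartite graph can be maintained deterministically through $m$ edge insertions in total time $O(n+m\eps^{-3}\log(2/\eps))$. In particular, the total time is $O(n/\eps^6+m/\eps^5)$.
\end{theorem}

Blikstad and Kiss also allow vertex deletions, with additive error $\eps n$ and total time $O(n/\eps^8+m/\eps^5)$. That result is a corollary of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:deletions}
For every $\eps\in(0,1)$, a $(1,\eps n)$-approximate maximum matching of an $n$-vertex bipartite graph can be maintained deterministically through $m$ edge insertions and any number of vertex deletions in total time $O(n/\eps+m\eps^{-4}\log(2/\eps))$.
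\end{theorem}

We do not revisit the results of \cite{BK23} on the weighted EDCS itself or on fractional matchings in general graphs.

\subsection{Our Techniques}

Let $k=\Theta(1/\eps)$. We give each vertex $v$ a label $y_v\in\{0,\dots,k\}$. While an edge $uv$ has $y_u+y_v<k$, we raise both labels by one and record a copy of $uv$ in a multigraph $H$. Once no such edge is left, $y/k$ is a fractional vertex cover. If its size is close to $|M|$, then $M$ is nearly maximum and we wait for more edges. Otherwise we lower every positive label by one and repeat.

Suppose that this lowering happens about $k^2$ times. A raise adds at most $k+1$ to the sum $\sum_v(1+2+\dots+y_v)$. A lowering subtracts exactly $\sum_v y_v$, which is noticeably more than $k|M|$. So there were noticeably more than $k^2|M|$ raises. On the other hand, each vertex was raised only about $k^2$ times, because labels are bounded. Thus $H$ has many edges and small maximum degree, and so it contains a matching that beats $M$ by a factor $1+1/k$. We switch to that matching and start again from zero labels.

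Since $M$ grows geometrically, the edges inserted more than $k\log_2 k$ switches ago can supply only an $O(1/k)$ fraction of the current optimum. We forget them, which keeps $\log n$ out of the running time.

This is where the proof becomes shorter than that of \cite{BK23}. Our $H$ never loses an edge between two switches, and the two labels of an edge of $H$ need not satisfy any upper bound on their sum. Hence there are no cascading repairs and no complementary slackness conditions to verify. We only need to know the number of edges of $H$ and its maximum degree.

\subparagraph{Origins of the Ideas.}
The closest work is \cite{BK23}, which builds on \cite{BS15}. From there we take the idea of adding copies of an edge while the values at its endpoints have a small sum, the use of a quadratic potential, and the freedom to ignore edges that have no large matching. Pausing a primal--dual method until insertions spoil its certificate is the approach of \cite{Gup14,BKS23}. It is also used in \cite{Che26b}, whose bound already has the factor $m\eps^{-3}$. Our labels behave like queue lengths in the Lyapunov drift method for network control \cite{TE92,Nee10}, a form of the dual subgradient method. Dropping a prefix of the input whose optimum is small is familiar from sliding-window algorithms \cite{BO07,CMS13}. Rounding by repeated halving goes back to Gabow \cite{Gab76}; it is used in dynamic rounding \cite{BKSW24}, and Cohen and Roghani \cite{CR26} apply it to a bounded-degree multigraph in a local computation algorithm. Our contribution is the combination of these ideas in Algorithm~\ref{alg:main}, and its analysis.

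\section{Preliminaries.}

\subparagraph{Matching Notation.}
The graph $G=(V,E)$ starts with $n$ vertices and no edges. Its two sides are fixed, and every inserted edge joins them. For an edge set $F$, we write $\mu(F)$ for the size of a largest matching in $F$. Note that $\mu(F\cup F')\le\mu(F)+\mu(F')$. In a multigraph $H$, both the number of edges $|H|$ and the degrees $\deg_H(v)$ count parallel copies. For labels $y\in\mathbb{Z}_{\ge0}^V$ we put $|y|=\sum_v y_v$.

We use one standard fact. Its short proof is included in Appendix~\ref{app:proofs}.

\begin{lemma}[Halving, cf.\ \cite{Gab76}]\label{lem:halve}
Let $D$ be a power of two. Let $H$ be a bipartite multigraph of maximum degree at most $D$, made of copies of at most $w$ distinct edges. A deterministic procedure $\Halve(H,D)$ finds a matching in $H$ of size at least $|H|/D$ in $O(Dw)$ time.
\end{lemma}

\section{Incremental Approximate Matching.}

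We describe the algorithm, show that it makes steady progress, and then deduce Theorem~\ref{thm:main}. Throughout, $k$ is the smallest power of two with $k\ge 6/\eps$, so $k\ge8$, and $L=k\log_2k$.

\subsection{Labels \& Phases.}

\subparagraph{Overview.}
Algorithm~\ref{alg:main} runs in \emph{phases}, each consisting of $k^2-k$ \emph{rounds}. The matching $M$ changes only at the end of a phase, and $M_j$ denotes its value during phase $j$. The \emph{window} $W$ holds the edges inserted during the current phase and the $L$ phases before it. Insertions are received only on line~\ref{line:wait}, and an update is finished when the algorithm next waits there. We call one execution of line~\ref{line:raise} a \emph{raise}, and one execution of line~\ref{line:lower} a \emph{lowering}.

\begin{algorithm}[ht]
\caption{Incremental Matching}\label{alg:main}
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
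\SetKwFor{RepTimes}{repeat}{times}{end}
$M\gets\emptyset$\;
\For{phase $j=0,1,2,\dots$}{
  $W\gets$ the edges inserted during phases $i$ with $j-L\le i<j$\;
  $H\gets\emptyset$, and $y_v\gets0$ for all $v$\;
  \RepTimes{$k^2-k$}{
    \lFor{$e\in W$}{$\Cover(e)$}
    \While{$|y|\le(k+4)|M|$}{
      wait for the next insertion $e$, add it to $W$, and call $\Cover(e)$\label{line:wait}\;
    }
    decrease every positive label by $1$\label{line:lower}\;
  }
  $M\gets\Halve(H,k^2)$\;
}
\BlankLine
\Fn{$\Cover(uv)$}{
  \While{$y_u+y_v<k$}{
    increase $y_u$ and $y_v$ by $1$, and add a copy of $uv$ to $H$\label{line:raise}\;
  }
}
\end{algorithm}

\begin{lemma}\label{lem:progress}
The maximum degree of $H$ is always at most $k^2$. If phase $j$ is completed, then $|M_{j+1}|>(1+1/k)|M_j|$.
\end{lemma}

\begin{proof}
Only labels below $k$ are raised, so $y_v\le k$ at all times. Within a phase, $\deg_H(v)$ is the number of times $y_v$ has gone up. This equals $y_v$ plus the number of times it has gone down, which is at most $k+(k^2-k)=k^2$.

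Now consider the potential
\[
\Phi=\sum_{v\in V}\frac{y_v(y_v+1)}{2},
\]
which is zero at the start of the phase and is never negative. A raise of $uv$ increases $\Phi$ by $(y_u+1)+(y_v+1)\le k+1$. A lowering decreases $\Phi$ by exactly $|y|$, and $|y|>(k+4)|M_j|$ because the while-loop has just ended. A completed phase has $|H|$ raises and $k^2-k$ lowerings, so
\[
(k+1)\,|H|\;>\;k(k-1)(k+4)\,|M_j|\;\ge\;k(k+1)^2\,|M_j|,
\]
where the last step holds for $k\ge5$. By Lemma~\ref{lem:halve}, $|M_{j+1}|\ge|H|/k^2>(1+1/k)|M_j|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}

Since $H$ consists of copies of inserted edges, $M$ is always a matching of $G$. Every completed phase enlarges $M$, so every update finishes.

\subparagraph{Running Time.}
We store the edges in order of insertion, so that $W$ is a suffix given by one pointer. We also keep $|y|$ and a list of the vertices with positive label. Let $w_j$ be the size of $W$ when phase $j$ ends, or when the input ends. The cost of phase $j$ is as follows.
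\begin{itemize}
\item Each round calls $\Cover$ at most once per edge of $W$, for at most $k^2w_j$ calls in all.
\item There are $|H|\le k^2w_j$ raises, since by Lemma~\ref{lem:progress} no edge has more than $k^2$ copies.
\item Only endpoints of edges in $W$ have positive labels. So each of the at most $k^2$ lowerings takes $O(w_j)$ time, as does clearing the labels for the next phase.
\item Computing and storing the new matching takes $O(k^2w_j)$ time by Lemma~\ref{lem:halve}.
\end{itemize}
Hence phase $j$ costs $O(k^2w_j)$. (A phase with $w_j=0$ is the last one and costs $O(1)$.) An edge belongs to $W$ in at most $L+1$ phases, so $\sum_jw_j\le(L+1)m$. With $O(n)$ time for initialization, the total is $O(n+mk^2L)=O(n+m\eps^{-3}\log(2/\eps))$.

\subparagraph{Approximation Guarantee.}
We prove by induction on the number of insertions that, whenever the algorithm waits in a phase $j$,
\begin{equation}\label{eq:approx}
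\mu(G)\le(1+6/k)\,|M_j|.
\end{equation}

First consider the window. In the current round $\Cover$ has been called on every edge of $W$, and no label has gone down. So $y_u+y_v\ge k$ for all $uv\in W$. Summing over a maximum matching of $W$ and using the condition of the while-loop gives
\[
k\,\mu(W)\le|y|\le(k+4)\,|M_j|.
\]

Next consider the forgotten edges $F=E\setminus W$. If $F$ is nonempty, it is a prefix of the insertion sequence whose last edge arrived in some phase $i\le j-L-1$. Just before that edge arrived, the algorithm was waiting in phase $i$, and \eqref{eq:approx} held by induction. As $k\ge8$ and $|M_{i+1}|\ge|M_i|+1$, we get
\[
\mu(F)\le2|M_i|+1\le2|M_{i+1}|.
\]
By Lemma~\ref{lem:progress} and the inequality $(1+1/k)^k\ge2$, we have $|M_j|\ge(1+1/k)^L|M_{i+1}|\ge k|M_{i+1}|$. Therefore $\mu(F)\le(2/k)|M_j|$, and this also holds if $F$ is empty.

Adding the two bounds yields $\mu(G)\le\mu(W)+\mu(F)\le(1+6/k)|M_j|$, which is \eqref{eq:approx}. Since $6/k\le\eps$, we conclude that $|M|\ge\mu(G)/(1+\eps)\ge(1-\eps)\mu(G)$ after every update.\qed

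\section{Vertex Deletions.}

With additive error $\eps n$, deletions can be postponed and handled in batches, in the spirit of the periodic recomputation of Gupta and Peng \cite{GP13}. Here $n$ is the initial number of vertices, and a deleted vertex does not return.

\begin{proof}[Proof of Theorem~\ref{thm:deletions}]
Run Algorithm~\ref{alg:main} on the insertions and do not tell it about the deletions. Output its matching $M$ without the edges that have a deleted endpoint. After every $\lceil\eps n/2\rceil$ deletions, restart the algorithm and insert into it the edges of the current graph.

Let $G^+\supseteq G$ be the graph that the algorithm has been given since it was last started. As $\mu(G^+)\le n/2$, Theorem~\ref{thm:main} gives $|M|\ge(1-\eps)\mu(G^+)\ge\mu(G)-\eps n/2$. Fewer than $\eps n/2$ vertices have been deleted since that start, and each removes at most one edge from $M$. So the output has size at least $\mu(G)-\eps n$.

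There are at most $1+2/\eps$ runs, each costing $O(n+m\eps^{-3}\log(2/\eps))$. Keeping the output up to date takes $O(1)$ time per deletion and $O(|M|)$ time whenever $M$ is replaced, which is within the same bound.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
If $D=1$, return $H$. Otherwise, at each vertex group the incident edge copies into pairs, leaving at most one unpaired. A copy has at most one partner on each side of the bipartition. So the partner relation splits the copies into paths and cycles along which the two sides alternate, and in particular all the cycles are even. Hence we can color the copies red and blue so that partners get different colors. A vertex of degree $d\le D$ then meets at most $\lceil d/2\rceil\le D/2$ copies of each color. Recurse on the larger color class, with $D/2$ in place of $D$. After $\log_2D$ steps we have a matching of size at least $|H|/D$.

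With a scratch array indexed by $V$, allocated once at initialization, a step takes time linear in the number of copies. This number is at most $Dw$ in the first step, at most $Dw/2$ in the second, and so on. The total time is $O(Dw)$.
\end{proof}

\end{document}
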